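\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{A Characterization of Circle Graphs and Regular Multimatroids in Terms of Fano Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brijder and Traldi proved that a simple graph $G$ is a circle graph if and only if its multimatroid $\cZ_3(G)$ is sheltered by a matroid representable over a field of characteristic $\neq 2$. We show that no field is needed: $G$ is a circle graph if and only if $\cZ_3(G)$ is sheltered by a matroid with no Fano minor. We then prove that the same condition on $\cZ_2(G)$ characterizes the graphs with principally unimodular signings. Thus for $q=2$ and $q=3$, a tight binary $q$-matroid is regular if and only if it is sheltered by a matroid with no Fano minor. This statement contains both the Brijder--Traldi theorem and Tutte's characterization of regular matroids. It is false for $q=4$.
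\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{circle graph} is the intersection graph of a family of chords of a circle. Our matroid terminology follows~\cite{O}; in particular $F_7$ is the Fano matroid and $F_7^*$ is its dual.

\begin{definition}
Let $G$ be a graph with vertex set $V$ and adjacency matrix $A(G)$ over $GF(2)$. For $v\in V$, let $\phi(v)$, $\chi(v)$ and $\psi(v)$ label the $v$ columns of the three blocks of
\[
\begin{pmatrix} I & A(G) & I+A(G)\end{pmatrix}.
\]
We say that these elements lie \emph{over} $v$. A \emph{subtransversal} is a set with at most one element over each vertex, and a \emph{transversal} is a set with exactly one. The \emph{isotropic 3-matroid} $\cZ_3(G)$ is given by the ranks of the subtransversals in this matrix. The \emph{isotropic 2-matroid} $\cZ_2(G)$ is obtained by discarding the $\psi$ elements.
\end{definition}

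\begin{definition}
A matroid \emph{shelters} $\cZ_q(G)$ if it has the same ground set and gives every subtransversal the same rank. If some sheltering matroid is representable over a field $\mathbb F$, then $\cZ_q(G)$ is \emph{representable} over $\mathbb F$. If this holds for every field, then $\cZ_q(G)$ is \emph{regular}.
\end{definition}

Our starting point is the following result.

\begin{theorem}[Brijder and Traldi~\cite{BT}]\label{old}
If $G$ is a circle graph then $\cZ_3(G)$ is regular. If $\cZ_3(G)$ is representable over a field of characteristic $\neq 2$ then $G$ is a circle graph.
\end{theorem}

The same authors later strengthened Theorem~\ref{old} with an analogue of total unimodularity~\cite{BTu}. Our first theorem removes representability from the characterization altogether.

\begin{theorem}\label{main3}
The following are equivalent for a graph $G$.
\begin{enumerate}
\item $G$ is a circle graph.
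\item $\cZ_3(G)$ is sheltered by a matroid with no $F_7$ minor.
\item $\cZ_3(G)$ is sheltered by a matroid with no $F_7^*$ minor.
\end{enumerate}
\end{theorem}

For instance, $G$ must be a circle graph if $\cZ_3(G)$ has an orientable sheltering matroid. The sheltering matroids in Theorem~\ref{main3} are not assumed to be binary, so excluding Fano minors does not make them representable. Nor can the Fano minor always be found inside a transversal, since there is a non-circle graph with only six vertices.

Theorem~\ref{main3} has a short proof, because the obstructions to being a circle graph are known. The corresponding statement for $\cZ_2(G)$ is harder, and it occupies most of the paper.

\begin{definition}
A \emph{signing} of $G$ is a real skew-symmetric matrix with entries in $\{0,\pm1\}$ that reduces to $A(G)$ modulo 2. It is \emph{principally unimodular}, or PU, if every principal submatrix has determinant $0$ or $1$.
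\end{definition}

\begin{theorem}\label{main2}
The following are equivalent for a graph $G$.
\begin{enumerate}
\item $G$ has a PU signing.
\item $\cZ_2(G)$ is regular.
\item $\cZ_2(G)$ is sheltered by a matroid with no $F_7$ minor.
\item $\cZ_2(G)$ is sheltered by a matroid with no $F_7^*$ minor.
\end{enumerate}
\end{theorem}

Together the two theorems say that \emph{for $q\in\{2,3\}$, a tight binary $q$-matroid is regular if and only if it is sheltered by a matroid with no $F_7$ minor}. The bipartite case of Theorem~\ref{main2} is Tutte's theorem~\cite{T} that a binary matroid with no $F_7$ or $F_7^*$ minor is regular. We use Tutte's theorem and the first assertion of Theorem~\ref{old}; we do not reprove them.

The graphs with PU signings are the fundamental graphs of the regular even delta-matroids. Geelen~\cite[Theorem~4.13]{Gee} proved that an even delta-matroid is regular if it is representable over $GF(2)$ and $GF(3)$. Jin and Kim~\cite{JK} showed that $GF(3)$ may be replaced by an ordered field, provided a certain four-element minor is absent. By Theorem~\ref{main2} this proviso is unnecessary, and any field of characteristic $\neq2$ will do.

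Several earlier ideas enter the proof. Building a signing from signings of vertex-deleted subgraphs is the method of Gerards~\cite{Ger} and of Geelen, Gerards and Kapoor~\cite{GGK}. Bouchet, Cunningham and Geelen~\cite{BCG} proved that a PU signing of a prime graph is essentially unique; Lemma~\ref{unique} is a variant of their theorem, and Lemma~\ref{break} is a form of their blocking sequence technique. The idea that a badly behaved $K_4$ forces a split also appears in Geelen and Lee's proof of Naji's theorem~\cite{GL}.

The paper is arranged as follows. Section~\ref{sec:shelter} collects facts about pivots and sheltering matroids, and Section~\ref{sec:obstructions} proves Theorem~\ref{main3}. In Section~\ref{sec:squares} we show that any sheltering matroid attaches signs to the 4-cycles of $G$. In Sections~\ref{sec:correct} and~\ref{sec:extend} we study signings that realize these signs. In Section~\ref{sec:critical} we show that, up to pivoting, only one graph can be a minimal obstacle to finding such a signing. Section~\ref{sec:complete} disposes of this graph and proves Theorem~\ref{main2}. Section~\ref{sec:multi} restates the results for multimatroids and gives the counterexample for $q=4$.

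\section{Pivots and sheltering matroids}\label{sec:shelter}

Let $Z=\cZ_2(G)$. We write $U(X)$ for the set of elements of $Z$ over $X\subseteq V$, and $\bar e$ for the other element over the same vertex as $e$. If $H$ is an induced subgraph then $H+v$ is the subgraph induced by $V(H)\cup\{v\}$. The facts in the next five paragraphs are standard; see~\cite{B2,B3,BCG,BT1,Gee,Oum}.

\step{Pivots.} The bases of $Z$ are its independent transversals, and every independent subtransversal lies in a basis. Each basis has a \emph{fundamental graph} $G'$, which satisfies $Z=\cZ_2(G')$ when the elements of the basis are renamed as the $\phi$ elements. We also call $G'$ a fundamental graph of $G$. Any two bases are related by pivots on edges joining vertices where the bases differ. The \emph{pivot} on an edge $ab$ interchanges the names $\phi,\chi$ at $a$ and at $b$, toggles the adjacency of $c,d\notin\{a,b\}$ when
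\[
A(G)_{ca}A(G)_{db}+A(G)_{cb}A(G)_{da}=1,
\]
and interchanges the other neighbors of $a$ with those of $b$. Pivots preserve connectedness, bipartiteness and the \emph{cut-rank} $\rho(X)=\rk A(G)[X,V-X]$. To pivot \emph{in} an induced subgraph $H$ is to pivot on its edges. We usually keep the names $G$ and $H$ after pivoting, and we let a vertex stand for its current $\phi$ element.

\step{Minors.} If $S$ is a subtransversal and $M$ shelters $Z$, then $M/S\setminus\bar S$ shelters the minor $Z|S$, which is again the isotropic 2-matroid of a graph. In particular $Z|\phi(X)=\cZ_2(G-X)$. By a \emph{minor of $G$} we mean an induced subgraph of a fundamental graph. When $M$ is given, each minor of $G$ carries the corresponding minor of $M$.

\step{Bipartite graphs.} If $G$ is bipartite with sides $R^+$ and $R^-$, its \emph{matroid} is the binary matroid $N$ on $V$ represented by $(I\ \ A(G)[R^+,R^-])$. The transversals $\phi(R^+)\cup\chi(R^-)$ and $\phi(R^-)\cup\chi(R^+)$ are copies of $N$ and $N^*$. Pivoting changes the basis $R^+$ of $N$. Removing a vertex of $R^+$ contracts it in $N$, and removing a vertex of $R^-$ deletes it. The graph is connected if and only if $N$ is. We also recall Tutte's lemma: if $N$ is connected then for every $e$, either $N/e$ or $N\setminus e$ is connected.

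\step{Signings.} If $A$ is a PU signing then $(I\ \ A)$ represents a sheltering matroid for $Z$ over every field. We denote the real one by $M_A$. Any signing can be pivoted on an edge $ab$; the result $A'$ is an integer skew-symmetric matrix with
\[
A'_{cd}=A_{cd}+(A_{ca}A_{bd}-A_{cb}A_{ad})/A_{ab}\qquad(c,d\notin\{a,b\})
\]
and $\det A'[X]=\det A[X\,\triangle\,\{a,b\}]$. If $A$ is PU then $A'$ is a PU signing of the pivoted graph, and $M_{A'}=M_A$. Every circle graph has a PU signing~\cite{Bu}.

\step{Splits.} A \emph{split} of a connected graph is a partition $(X,Y)$ of $V$ with $|X|,|Y|\geq2$ and $\rho(X)=1$. A connected graph with no split is \emph{prime}. The first \emph{part} $G_1$ of a split is obtained by replacing $Y$ with one marker vertex $m$, adjacent to the vertices of $X$ that have neighbors in $Y$. The second part $G_2$ is defined symmetrically. Both are isomorphic to proper connected induced subgraphs of $G$, and $G$ is bipartite if and only if both are. A pivot in $X$ or $Y$ pivots one part, and a pivot on $xy$ with $x\in X$, $y\in Y$ pivots the parts on $xm$ and $my$. So we may prescribe any fundamental graph for one part, and then any basis of the other part that contains the appropriate element over $m$. PU signings $A_1,A_2$ of the parts \emph{compose} to a PU signing of $G$, with $A_{xy}=(A_1)_{xm}(A_2)_{my}$, because each principal Pfaffian is, up to sign, a product of principal Pfaffians of $A_1$ and $A_2$.

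\begin{lemma}\label{dual}
Suppose $M$ shelters $Z$. Let $\bar M$ be obtained from $M^*$ by interchanging $e$ and $\bar e$ for all $e$. Then $\bar M$ shelters $Z$. Consequently:
\begin{enumerate}[(a)]
\item if $T$ is a transversal then $M/T$ does not depend on the choice of $M$;
\item if $\{\bar e,\bar f\}$ is a circuit of $Z$ then the permutation $(e\,f)(\bar e\,\bar f)$ is an automorphism of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\chi(v)$ forms a circuit with the $\phi$ elements of the neighbors of $v$, so $\phi(V)$ is a basis of $M$ and $r(M)=|V|$. The same reasoning gives $r(M/S\setminus\bar S)=|V|-|S|$ for every subtransversal $S$. Hence
\[
r_{\bar M}(S)=|S|-|V|+r_M(U(V)-\bar S)=r_M(S).
\]
For (a), note that $(M/T)^*$ is the restriction of $\bar M$ to $T$, with its elements renamed. In (b), $\{\bar e,\bar f\}$ is a parallel pair of $M$ and $\{e,f\}$ is a series pair.
\end{proof}

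Two vertices with the same neighbors among the other vertices are \emph{twins} if they are adjacent, and \emph{false twins} if not. In a connected graph with at least three vertices, $\rho(\{x,y\})=1$ if and only if $x,y$ are twins, or false twins, or one is pendant at the other. The last two cases occur exactly when $Z$ has a 2-element circuit over $\{x,y\}$, so twins remain twins under all pivots. A pivot on the edge joining two twins does not change the graph.

We call a connected non-bipartite graph a \emph{core}. A vertex of a connected graph is \emph{removable} if it is not a cut vertex. There is a removable vertex outside any proper connected induced subgraph. A core is not a path, so it has at least three removable vertices.

\begin{lemma}\label{triangle}
If $v$ is a vertex of a core, then after pivots on edges not incident on $v$, there is a triangle containing $v$.
\end{lemma}

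\begin{proof}
Pivoting on an edge of an induced cycle of length at least 5 turns its other vertices into an induced cycle. So we may obtain a triangle $abc$. If it avoids $v$, let $p$ be the last vertex before the triangle on a shortest path from $v$. If $p$ has two neighbors in the triangle then $p$ lies in a triangle. If its only neighbor there is $a$, the pivot on $ab$ creates the triangle $pbc$ and does not change the path from $v$ to $p$. Now repeat.
\end{proof}

\section{Bouchet's obstructions}\label{sec:obstructions}

Let $W_k$ be the wheel with $k$ rim vertices, and let $BW_3$ be the bipartite graph whose matroid is $F_7$. Bouchet~\cite{Bco} proved that a graph is a circle graph if and only if none of $W_5$, $W_7$, $BW_3$ is a vertex-minor of it, that is, can be obtained by local complementations and vertex deletions. The next proof uses the circuits that appear in the determinant calculation of~\cite{BT}, but it needs no matrix.

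\begin{proposition}\label{wheel}
If $k\geq5$ is odd, every matroid $M$ that shelters $\cZ_2(W_k)$ has an $F_7$ minor and an $F_7^*$ minor.
\end{proposition}

\begin{proof}
By Lemma~\ref{dual} it is enough to find $F_7^*$. Number the rim vertices cyclically modulo $k$. Let $o$ be the $\phi$ element of the hub, and put $p_j=\phi(2j)$ and $e_j=\chi(2j+1)$. The following subtransversals are circuits, with indices modulo $k$:
\begin{equation}\label{eq:wheel}
\{o,p_j,e_j,p_{j+1}\},\qquad\{p_j,e_j,e_{j+1},p_{j+2}\},\qquad\{o,e_0,\dots,e_{k-1}\}.
\end{equation}
Let $S=\{e_3,\dots,e_{k-1}\}$ and $B=\{o,p_0,p_1,p_2\}$. The set $B\cup S$ has $k+1$ elements and spans every $p_j$, so it is a basis of $M$. Let $N$ be the restriction of $M/S$ to $B\cup\{e_0,e_1,e_2\}$.

In $M/S$ the elements $p_3,p_5,\dots,p_k=p_0$ are parallel, and the set $\{p_2,e_2,e_0\}$ spans $p_4,p_6,\dots,p_{k-1}$ and then $p_1$. So the seven sets obtained by reading~\eqref{eq:wheel} with $k=3$ are dependent in $N$. Those of the first kind are the fundamental circuits with respect to $B$.

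No circuit of $N$ has fewer than four elements. Indeed $\{e_0,e_1,e_2\}$ is independent, and a circuit whose elements outside $B$ are $e_j,e_{j+1}$ (indices modulo 3) must contain $p_j$ and $p_{j+2}$, since each lies in just one of the two fundamental circuits. Hence the seven sets are circuits. Their complements are hyperplanes of the rank 3 matroid $N^*$, and they form the lines of a Fano plane. Thus $N^*\cong F_7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
If $G$ is a circle graph then Theorem~\ref{old} provides a sheltering matroid representable over $\mathbb R$. It has neither $F_7$ nor $F_7^*$ as a minor.

Suppose $G$ is not a circle graph and $M$ shelters $\cZ_3(G)$. Some $H\in\{W_5,W_7,BW_3\}$ is a vertex-minor of $G$, so $\cZ_3(H)$ is isomorphic to a minor of $\cZ_3(G)$; see~\cite{BT}. Hence a minor of $M$ shelters $\cZ_3(H)$, and a restriction of that minor shelters $\cZ_2(H)$. If $H$ is a wheel, apply Proposition~\ref{wheel}. If $H=BW_3$, two transversals are copies of $F_7$ and $F_7^*$.
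\end{proof}

\section{Signs of squares}\label{sec:squares}

From now on $M$ shelters $Z=\cZ_2(G)$.

\begin{definition}
A \emph{square} $(ab|cd)$ consists of four distinct vertices, with $a$ and $b$ both adjacent to $c$ and $d$. It is \emph{positive} in $M$, with sign $1$, if $\chi(c)$ and $\chi(d)$ are parallel in $M/\phi(V-\{a,b\})$. Otherwise it is \emph{negative}, with sign $-1$.
\end{definition}

Equivalently, the square is positive if $U(\{c,d\})$ is dependent in the rank 4 minor of $M$ carried by its four vertices. So the sign is unchanged by passing to an induced subgraph, or by pivoting inside a $K_4$ on these vertices. If $A$ is a PU signing, the sign in $M_A$ is $A_{ac}A_{ad}A_{bc}A_{bd}$.

\begin{lemma}\label{squares}
\begin{enumerate}[(a)]
\item The sign of $(ab|cd)$ in $M$ is the sign of $(cd|ab)$ in $\bar M$.
\item If $(ab|cd)$ is negative then its vertices induce $K_4$.
\item If $(ab|cd)$ and $(ab|de)$ are positive and $c\neq e$, then $(ab|ce)$ is positive.
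\item If $(12|34)$, $(13|24)$ and $(23|14)$ are positive squares, then $M$ has an $F_7$ minor.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (c) is transitivity of parallelism. For the other parts we may assume $|V|=4$. Part (a) holds because $U(\{a,b\})$ is the complement of $U(\{c,d\})$. If $c,d$ are nonadjacent then $\{\chi(c),\chi(d)\}$ is a circuit of $Z$; together with (a), this gives (b).

For (d), the fundamental circuits with respect to $\phi(V)$ show that $M/\phi(4)$ is simple, of rank 3. Four circuits of $Z$ give the lines $\{\chi(1),\chi(2),\chi(3)\}$ and $\{\chi(i),\phi(j),\phi(k)\}$, where $\{i,j,k\}=\{1,2,3\}$. The three positive squares give the lines $\{\phi(i),\chi(i),\chi(4)\}$.
\end{proof}

\begin{lemma}\label{break}
Let $J$ be a connected induced subgraph of $G$ in which $x,x'$ are twins, and let $Y=V(J)-\{x,x'\}\neq\emptyset$. Suppose $\rho(X)\geq2$ whenever $\{x,x'\}\subseteq X\subseteq V-Y$. Then $G$ has a minor $J'+z$ with these properties.
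\begin{enumerate}
\item There is an isomorphism $J\to J'$ that fixes $Y$ and, for every sheltering matroid $M$, identifies the minors of $M$ carried by $J$ and $J'$.
\item The vertex $z$ is adjacent to exactly one of the images of $x,x'$. Its set of neighbors in $Y$ is nonempty, and differs from that of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|V|$. Since $\rho(\{x,x'\})=2$, some vertex $v$ is adjacent to exactly one of $x,x'$. If we cannot take $J'=J$ and $z=v$, then in $J+v$ the vertex $v$ is pendant, or is a false twin of $x$ or $x'$. A pivot on $xx'$ interchanges these two cases, and it preserves both the hypothesis and the conclusion. So we may assume $v$ is a false twin of $x'$ in $J+v$. By Lemma~\ref{dual}(b), the obvious map $J\to J-x'+v$ has property 1.

It now suffices to show that the hypothesis holds for $J-x'+v$ in $G-x'$, or for $J$ in $G-v$. If both fail, there are partitions $(X_1,Y_1)$ of $V-x'$ and $(X_2,Y_2)$ of $V-v$ with $x,v\in X_1$, $x,x'\in X_2$, $Y\subseteq Y_1\cap Y_2$ and $\rk A(G)[X_i,Y_i]\leq1$. By submodularity of matrix rank,
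\[
\rk A(G)[X_1\cup X_2,Y_1\cap Y_2]+\rk A(G)[X_1\cap X_2,Y_1\cup Y_2]\leq2.
\]
But the first term is $\rho(X_1\cup X_2)\geq2$, and the second is positive because $x$ has a neighbor in $Y$.
\end{proof}

A $K_4$ has three \emph{pairings} $ab|cd$. We call a pairing positive, or negative, if both $(ab|cd)$ and $(cd|ab)$ are.

\begin{corollary}\label{forced}
Let $12|34$ be a pairing of a $K_4$ in a connected graph $G$. If no split separates $\{1,2\}$ from $\{3,4\}$, then one of the other two pairings is positive in every sheltering matroid.
\end{corollary}

\begin{proof}
By Lemma~\ref{break} we may assume some $z$ has exactly one neighbor in $\{1,2\}$ and exactly one in $\{3,4\}$, say $1$ and $3$. By Lemma~\ref{squares}, $(13|2z)$ and $(13|z4)$ are positive, and hence so is $(13|24)$. Applying this to $\bar M$ shows that $(24|13)$ is positive.
\end{proof}

\begin{definition}
A sheltering matroid is \emph{admissible} if it has no $F_7$ minor, and every $K_4$ in every fundamental graph has two positive pairings.
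\end{definition}

By Lemma~\ref{squares}(d) the third pairing is then negative. Admissibility is inherited by minors of $G$. If $A$ is a PU signing then $M_A$ is admissible, because the three terms of the Pfaffian of a $K_4$ do not all have the same sign. Applying Corollary~\ref{forced} to all three pairings gives the following.

\begin{corollary}\label{prime}
If $G$ is prime, every $K_4$ in a fundamental graph has two pairings that are positive in all sheltering matroids. In particular, every sheltering matroid with no $F_7$ minor is admissible.
\end{corollary}

\section{Correct signings}\label{sec:correct}

In Sections~\ref{sec:correct}--\ref{sec:critical}, $M$ is a fixed admissible matroid.

\begin{definition}
A signing $A$ of $G$ is \emph{correct} if it is PU and every square in every fundamental graph has the same sign in $M_A$ as in $M$. If such a signing exists then $G$ is \emph{signable}.
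\end{definition}

By Lemma~\ref{squares}(b), only the squares of $K_4$ subgraphs need to be checked. A signing is \emph{correct on} an induced subgraph if its restriction is correct for the corresponding minor of $M$. A PU signing can be pivoted freely, so for it the phrase makes sense on any minor.

\begin{lemma}\label{small}
If $|V|\leq4$ or $G=K_5$, then $G$ is signable.
\end{lemma}

\begin{proof}
These are circle graphs, so they have PU signings, and only $K_4$ and $K_5$ need attention. The signing of a complete graph with $A_{ij}=1$ for $i<j$ is PU. Its negative pairings are those that cross in the cyclic order $1,2,\dots,|V|$. This settles $K_4$.

The pairings in $K_5$ are the edges of a Petersen graph, whose vertices are the 2-subsets of $V$. Five of them are negative, and by Lemma~\ref{squares}(c) no vertex meets exactly one negative edge. As the girth is 5, the negative edges form a 5-cycle. So they are the crossing pairings of a cyclic order of $V$; let $A$ be the corresponding signing. The same reasoning gives a cyclic order in every fundamental graph. Up to reversal, this order is determined by the three 4-sets containing a given edge, so a pivot on that edge does not change it. This applies to both $M$ and $M_A$, and hence $A$ is correct.
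\end{proof}

To \emph{switch} a signing at $v$ is to negate its $v$ row and column. Two signings are \emph{equivalent} if they are related by switchings and negation, that is, if the edges where they differ form a cut or the complement of a cut. Equivalence preserves correctness and is preserved by pivots.

\begin{lemma}\label{unique}
Any two correct signings of a connected graph are equivalent.
\end{lemma}

Before the proof we record two immediate consequences, which are also used inductively within it.

\begin{corollary}\label{agree}
\begin{enumerate}[(a)]
\item Suppose two correct signings of $H+u$ agree on the connected graph $H$. If $H$ is a core or $H+u$ is bipartite, they agree up to switching at $u$. Otherwise, up to switching at $u$, they either agree or differ exactly on the edges from $u$ to one side of $H$.
\item Two correct signings that agree on a connected, non-bipartite spanning subgraph are equal.
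\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Lemma~\ref{unique}]
For bipartite graphs this is Camion's theorem that a totally unimodular signing is unique up to scaling rows and columns; see~\cite{O}. Let $A,A'$ be correct signings of a core $G$, and use induction on $|V|$. We may assume that no fundamental graph has a pendant vertex, and that $G$ contains a triangle. All signings of a triangle are equivalent. If $G$ is a triangle $abc$ with a fourth vertex $u$, make $A,A'$ agree on the triangle. For any two neighbors $a,b$ of $u$, the square $(ab|cu)$ gives $A_{ua}A_{ub}=A'_{ua}A'_{ub}$, as required.

Now let $|V|\geq5$, and choose $u,v$ so that $H=G-u-v$ is a core. By induction we may assume $A,A'$ agree on $H+u$ and $H+v$. Suppose they differ on an edge $uv$. This situation persists under pivots in $H$, so no such pivots can put the edge $uv$ in a 4-cycle.

By Lemma~\ref{triangle} we may pivot in $H$ to obtain a triangle $uab$ in $H+u$. Do so in such a way that a shortest path $a,p_1,\dots,p_k,v$ from $\{a,b\}$ to $v$ in $H+v$ is as short as possible. Since $uv$ is in no 4-cycle, $k\geq2$. If $p_2$ is not adjacent to $u$, the pivot on $p_1p_2$ keeps the triangle and shortens the path. If $p_2$ is adjacent to $u$, the proper subgraph induced by $\{u,a,b,p_2,\dots,p_k,v\}$ remains connected and non-bipartite without the edge $uv$. This contradicts Corollary~\ref{agree}(b) for that subgraph.
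\end{proof}

\section{Extending correct signings}\label{sec:extend}

Throughout this section we assume that every proper minor of $G$ is signable. The next proposition is the central step in the proof of Theorem~\ref{main2}.

\begin{proposition}\label{extend}
Let $A$ be a signing of $G$ that is correct on $G-u$ and $G-v$. Suppose $G-u-v$ is a core with a removable vertex $w$. Then $G-w$ has a correct signing that agrees with $A$ on every edge other than $uv$.
\end{proposition}

\begin{proof}
Let $L=\{u,v,w\}$ and $K=G-L$. By symmetry we may assume that $K+v$ is bipartite if $K+u$ is. Choose a correct signing $A'$ of $G-w$ that agrees with $A$ on $K+u$. Suppose the proposition fails. By Corollary~\ref{agree}(a), $K$ is bipartite, every vertex of $L$ has neighbors on both of its sides $R^+,R^-$, and we may assume that
\begin{equation}\label{eq:twist}
\text{on $K+v$, the signings $A,A'$ differ exactly on the edges from $v$ to $R^-$.}
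\end{equation}
This persists under pivots in $K$. (The entry $A_{uv}$ plays no role, and we ignore it.)

Let $N$ be the matroid of $K$, with ground set $E$. For $x\in L$, the nonzero columns $x^+=A(G)[R^+,x]$ and $x^-=A(G)[R^-,x]$ extend the binary representations of $N$ and $N^*$. Pivots in $K$ act on these extended matrices by row operations. Write each minor of $N$ as $N/S\setminus S'$ with $S$ independent and $S'$ coindependent. It \emph{retains} $x^+$ if $S$ does not span $x^+$, and it retains $x^-$ if $S'$ does not span $x^-$ in $N^*$.

\step{Step 1. No proper connected minor of $N$ retains all six vectors.}
Otherwise, after pivoting, $K$ has a proper connected induced subgraph $K'$ in which every $x\in L$ has neighbors on both sides. Take a correct signing of $K'+u+v+w$. We can make it agree with $A$ on the core $K'+w$, and then on $K'+w+u$ and $K'+w+v$. It now agrees with $A'$ on the core $K'+u$, but differs from $A'$ on some and not all of the edges from $v$ to $K'$. This contradicts Corollary~\ref{agree}(a).

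We deduce that a circuit and a cocircuit of $N$ always meet in 0 or 2 elements. As $N$ is binary, the alternative is an intersection of size at least 4. If $N/e$ is connected then $e$ is parallel to some $x^+$, and to no other element of $N$. So at most three single-element contractions are connected, and dually at most three deletions. By Tutte's lemma $|E|\leq6$. Thus $N$ has rank and corank 3, and some 4-set is both a circuit and a cocircuit. This forces $N\cong M(K_4)$, which has six connected contractions, a contradiction.

\step{Step 2. Three squares.}
Take a minimal connected minor of $N$ that retains $u^+,v^+,w^+$. If it has at most two elements, it has rank 1. Otherwise no single-element deletion is connected, so every contraction is. Then the minor is simple and each element is parallel to one of the three vectors, so it is $U_{2,3}$. Hence $N$ has a flat $F$ that spans none of $u^+,v^+,w^+$ and is of one of two types.
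\begin{enumerate}[I.]
\item $F$ is a hyperplane. Put $D_x=E-F$ for every $x\in L$.
\item $N/F$ has rank 2 and three parallel classes $E_u,E_v,E_w$, with $x^+$ parallel to $E_x$. Put $D_x=E-F-E_x$.
\end{enumerate}
In either case, if $L=\{x,y,z\}$ then $D_x$ is a cocircuit whose complement spans neither $y^+$ nor $z^+$. The same construction in $N^*$ gives a flat $F'$ of type I or II, and circuits $C_u,C_v,C_w$ of $N$.

For each $x$ choose $a\in D_x$ and $b\in C_x$, with $\{a,b\}=C_x\cap D_x$ if this intersection is nonempty. Extend $C_x-\{a,b\}$ to a basis of $E-D_x$, and add $a$. For the resulting basis of $N$, the fundamental cocircuit of $a$ is $D_x$ and the fundamental circuit of $b$ is $C_x$. After pivoting in $K$ to this basis, $(ab|yz)$ is a square. Let $\mu_x$ be its sign in $M$. If $\mu_x=-1$ then $a,b$ are adjacent, so $|C_x\cap D_x|=2$.

Let $d_x$ be the $a$ row of the pivoted matrix $(I\ \ A[R^+,R^-\cup L])$, and let
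\[
\varepsilon=d_u(v)d_u(w)\,d_v(u)d_v(w)\,d_w(u)d_w(v).
\]
Up to signs of the coordinates in $E$, the three rows lie in one row space and vanish on $F$. In type I they are proportional, so $\varepsilon=1$. In type II they are linearly dependent and $d_x(x)=0$. Their determinant on $L$ is therefore
\[
d_u(v)d_v(w)d_w(u)+d_u(w)d_v(u)d_w(v)=0,
\]
and $\varepsilon=-1$. The same holds for the $b$ rows and $F'$. Now $A$ gives the right values of $\mu_u$ and $\mu_v$, and by~\eqref{eq:twist} it gives the wrong value of $\mu_w$. Hence
\begin{equation}\label{eq:parity}
\mu_u\mu_v\mu_w=
\begin{cases}
-1,&\text{if $F$ and $F'$ have the same type,}\\
1,&\text{otherwise.}
\end{cases}
\end{equation}

If both flats have type I, we may use the same basis and the same $a,b$ for all three squares. By Lemma~\ref{squares}(c) it is impossible that exactly one is negative. So all three are, and $\{a,b,u,v,w\}$ induces $K_5$. But $K_5$ is signable, and in any signing the product of the three signs is $1$. Interchanging the sides of $K$ if necessary, we may therefore assume that $F$ has type II.

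\step{Step 3. In any sheltering matroid $M$ with no $F_7$ minor, the following hold. If $F'$ has type I, the three squares are not all positive. If $F'$ has type II and two of them are positive, so is the third.}

The sets $E^+=\phi(R^+)\cup\chi(R^-)$ and $E^-=\phi(R^-)\cup\chi(R^+)$ are copies of $N$ and $N^*$ in $M/\phi(L)$. They are skew, since their ranks add up to the rank of their union. By Lemma~\ref{dual}(a), $M/(\phi(L)\cup E^-)$ is the binary extension of $N$ by the vectors $x^+$, with $\chi(x)$ in the role of $x^+$. The corresponding statement holds for $N^*$. Moreover, $\mu_x=1$ if and only if $\chi(y)$ and $\chi(z)$ are parallel after contracting $\phi(L)$, $E^+-D_x$ and $E^--C_x$. In particular $\mu_x$ does not depend on the choices of $a$, $b$ and the basis.

Contract $\phi(L)$, $F\subseteq E^+$ and $F'\subseteq E^-$. What remains of $E^+$ is a line with three points $p_u,p_v,p_w$.

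If $F'$ has type I, the rank is 3 and what remains of $E^-$ is a point $q$. Each $\chi(x)$ is a third point on the line $p_xq$, and $\mu_x=1$ says that $p_x,\chi(y),\chi(z)$ are collinear. If this holds for every $x$, the seven points form $F_7$.

If $F'$ has type II, the rank is 4 and what remains of $E^-$ is a line with points $q_u,q_v,q_w$. Each $\chi(x)$ lies in the plane spanned by $p_x$ and the second line, and in the plane spanned by $q_x$ and the first line. So it lies on the line $p_xq_x$. If $\mu_u=\mu_v=1$, then $\chi(L)$ lies in a plane containing $p_u,q_u$ and in a plane containing $p_v,q_v$. These planes are distinct, so $\chi(L)$ has rank at most 2. As $\chi(w)$ lies on the line $p_wq_w$, the set $\chi(L)\cup\{p_w,q_w\}$ has rank at most 3. Thus $\mu_w=1$.

\step{Step 4. After renaming the vertices of $L$, we have $\mu_u=\mu_v=-1$, and some $e\in E_w$ is parallel to $w^+$ in $N$ and to $w^-$ in $N^*$.}

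Suppose $F'$ has type I, with circuit $C$. By~\eqref{eq:parity} and Step 3 we may assume $\mu_u=\mu_v=-1$ and $\mu_w=1$. Then $C$ meets $D_u$ and $D_v$ in two elements each, and $D_w$ in at most two. So it meets $E_u,E_v,E_w$ in $1,1,1$ or in $0,0,2$ elements. Contract a basis of $F$ that contains $C\cap F$. Keep $C-F$ and one element of each $E_x$ that misses $C$, and delete everything else. This minor is connected and retains all six vectors, so it is $N$. Thus either $N=U_{2,3}$, or $N$ is a triangle with one element doubled and $E_w=C$ is its parallel pair.

Suppose $F'$ has type II. By~\eqref{eq:parity} and Step 3 all three signs are $-1$, so each $C_x$ meets $D_x$. The $C_x$ are the only circuits in their union $\Theta$, so $\Theta\cap F$ is independent. Contract a basis of $F$ containing $\Theta\cap F$, and keep only $\Theta-F$. This minor retains all six vectors. It is loopless, has rank 2, and is covered by the three distinct nonempty cycles $C_x-F$, so it has at least four elements. Each element lies in four of the nine sets $C_x\cap D_y$, each of size at most 2, so there are exactly four elements. If the minor were disconnected it would consist of two parallel pairs, and some $C_x\cap D_y$ would have four elements. So the minor is $N$, and it is a triangle with one element doubled. Let $E_w$ be the parallel pair. This circuit misses $D_w$, so it is $C_u$ or $C_v$.

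In all cases $F=\emptyset$, so every element of $E_w$ is parallel to $w^+$. If $|E|=3$ then $N^*$ has rank 1 and we are done. If $|E|=4$ then $N^*$ is a binary line whose three points are the two elements of $E_w$ and the class $E-E_w$. The last of these does not span $w^-$, so one of the others does.

\step{Step 5. The contradiction.}
Step 4 says that $e$ and $w$ are twins in $K+w$. It also gives $e\in C_u\cap D_u$ and $e\in C_v\cap D_v$. So the negative square defining $\mu_u$ is a $K_4$ containing $e,w,v$, and hence $e,w$ are twins in $K+w+v$. Similarly they are twins in $K+w+u$. Therefore they are twins in $G$, and both involutions that interchange $U(\{e\})$ with $U(\{w\})$ and fix all other elements are automorphisms of $Z$.

As $e\notin D_w$, the square defining $\mu_w$ can be chosen to avoid $e$. Its minor of $M$ is formed by contracting one element over $e$ and one over $w$, among others. Let $\theta$ be the involution that interchanges these two elements. Then $\theta(M)$ shelters $Z$, has no $F_7$ minor, and gives the same value of $\mu_w$. In each of the other two squares, $\theta$ replaces the negative pairing of a $K_4$ by a different pairing. Since $M$ is admissible, $\mu_u=\mu_v=1$ in $\theta(M)$. For either type of $F'$, this contradicts Step 3.
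\end{proof}

\begin{corollary}\label{opposite}
Suppose a signing $A$ is correct on $G-u$ and $G-v$, and $G-u-v$ is a core. Then every square $(ab|uv)$ has sign $A_{au}A_{av}A_{bu}A_{bv}$ in $M$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{extend} with a removable vertex $w\notin\{a,b\}$.
\end{proof}

A \emph{frame} is a set $L$ of three vertices such that $G-L$ is a core containing a neighbor of each vertex of $L$.

\begin{proposition}\label{frame}
If $L$ is a frame, then $G$ has a PU signing $A$ that is correct on $G-x$ for all $x\in L$. Moreover, $A$ is correct on $G-s$ whenever $s\notin L$ and $G-L-s$ is connected and contains a neighbor of each vertex of $L$.
\end{proposition}

\begin{proof}
Let $L=\{u,v,w\}$ and $H=G-L$. Choose correct signings of $G-u$, $G-v$ and $G-w$ that agree on $H$. By Corollary~\ref{agree}(a), after switching at vertices of $L$ they agree on $H+u$, $H+v$ and $H+w$. So they are restrictions of one signing $A$. Pivots in $H$ preserve this situation.

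Let $s$ be as in the statement, and suppose $A$ is not correct on $G-s$. By Proposition~\ref{extend}, $L$ is a triangle, and changing $A$ on any one of its edges gives a correct signing of $G-s$. Two of these differ exactly on $\{uv,vw\}$. This set is not a cut, as $G-s$ is connected without the edges of $L$. It is not the complement of a cut, as a cut cannot contain exactly one edge of a triangle. This contradicts Lemma~\ref{unique}.

Now suppose $\det A[X]\notin\{0,1\}$. Then $L\subseteq X$. A pivot on an edge of $X-L$ allows us to remove its ends from $X$, so we may assume $X-L$ is stable. As $X$ induces a graph with a perfect matching, $|X-L|$ is 1 or 3.

If $X=L\cup\{a\}$, the Pfaffian has at least two nonzero terms, so $a$ is adjacent to two vertices of $L$. Of three removable vertices of $H$, one is neither $a$ nor the only neighbor in $H$ of the third vertex of $L$. Call it $s$. Then $A$ is correct on $G-s$, which contains $X$, a contradiction.

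If $X=L\cup\{a,b,c\}$, we may assume $ua$ is an edge. Pivot on it. By the previous case the result is a signing. It is correct on $G-v$ and $G-w$, and $G-v-w$ is a core. The vertices $b,c$ are still nonadjacent, and the determinant on $\{b,c,v,w\}$ is not $0$ or $1$. So $(bc|vw)$ is a square with $A_{bv}A_{bw}A_{cv}A_{cw}=-1$. This contradicts Corollary~\ref{opposite} and Lemma~\ref{squares}(b).
\end{proof}

\section{Minimal unsignable graphs}\label{sec:critical}

In this section $G$ is \emph{critical}: it is not signable, but all its proper minors are.

\begin{lemma}\label{basic}
$G$ is a core with at least five vertices, and $G\neq K_5$. No fundamental graph has a pendant vertex or false twins. Moreover, $G$ has a split.
\end{lemma}

\begin{proof}
If $G$ were disconnected, $M$ would be the direct sum of the minors carried by its components, and we could combine their correct signings. If $G$ were bipartite, its matroid $N$ and $N^*$ would both be restrictions of $M$. Then $N$ would be regular by Tutte's theorem, and a totally unimodular representation would give a PU signing, with no $K_4$ to check. With Lemma~\ref{small}, this proves the first sentence.

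Suppose $v$ is pendant or has a false twin. Then $Z$ has a circuit $\{\bar e,\bar f\}$ with $e=\phi(v)$. By composition, a correct signing of $G-v$ extends to a PU signing $A$ of $G$. Consider a $K_4$ in a fundamental graph, and write its 2-matroid as $Z|S$ with $S$ independent. It has no circuit of size at most 2, so $S$ contains $e$ or $f$. If $e\in S$, its squares have the right signs. The same follows if $f\in S$, by Lemma~\ref{dual}(b) applied to $M$ and $M_A$. So $A$ is correct, a contradiction.

Suppose $G$ is prime. By Corollary~\ref{prime} every PU signing is correct, so there is none, and $G$ is not a circle graph. If $|V|\leq6$, Bouchet's theorem shows that $G$ is obtained from $W_5$ by local complementations. Every local complement of $W_5$ or of the triangular prism is again one of these two graphs, and the prism is the pivot of $W_5$ on a rim edge. So Proposition~\ref{wheel} gives an $F_7$ minor, a contradiction.

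If $|V|\geq7$ we find a frame in some fundamental graph, contradicting Proposition~\ref{frame}. After pivoting, $G$ has an induced core $H$ that omits exactly four vertices $1,2,3,4$. At least two of them have neighbors in $H$, since $G$ is prime. If three do, then adding a suitable one to $H$ leaves a frame. So suppose only $1$ and $2$ do. If one of these is adjacent to both $3$ and $4$, adding it to $H$ leaves a frame. Otherwise, since $3$ and $4$ are not pendant, we may assume the edges meeting $\{3,4\}$ are $13$, $34$ and $42$. The pivot on $13$ does not change $H$, and afterwards $2$, $3$ and $4$ all have neighbors in $H$.
\end{proof}

\begin{lemma}\label{sides}
Every split of $G$ has a side consisting of two twins.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic} it suffices to exclude a split $(X,Y)$ with $|X|,|Y|\geq3$. Let $G_1,G_2$ be its parts and $Z_i=\cZ_2(G_i)$. We may assume $G_2$ is a core.

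If $G_2$ is complete, choose any two vertices $v,v'\in Y$. If not, pivot so that $m$ lies in a triangle of $G_2$. We can arrange that $m$ also has a non-neighbor. Indeed, if it has none then some $a$ has both a neighbor and a non-neighbor in $G_2-m$, and the pivot on $ma$ does what we want. Let $v$ be a vertex farthest from $m$. In both cases $G_2-v$ is a core.

Next choose $u,u'\in X$ so that, in some fundamental graph, $G_1-u-u'$ is connected and contains neighbors of both. If $G_1$ is complete, any two will do. If it is a non-complete core, choose $u$ as we chose $v$, and let $u'\neq m$ be a removable vertex of $G_1-u$ that is not the only neighbor of $u$. If $G_1$ is bipartite, take two leaves other than $m$ of a breadth-first search tree rooted at $m$. They exist because $G$ has no pendant vertex.

In some fundamental graph of $G$ all the chosen elements are $\phi$ elements, and then $\{u,u',v\}$ is a frame. Let $A$ be the PU signing of Proposition~\ref{frame}. Call an element $s$ \emph{good} if $A$ is correct on $Z|s$. Then $u,u',v$ are good, and so is $v'$ when it is defined. Let $\mathcal X$ be the set of elements $s$ over $X$ such that $Z_1|s$ is connected.

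We claim that if $x,s\in\mathcal X$ lie over distinct vertices, $x$ is good and $Z_1|\{x,s\}$ is connected, then $s$ is good. Use a fundamental graph in which $x,s$ are $\phi$ elements and the second part is the graph in which $v$ was chosen. As $G-s-x-v$ is a core, some correct signing of $G-s$ agrees with $A$ except possibly on an edge $xv$. If $G_2$ is not complete, there is no such edge. If $G_2$ is complete, both signings are correct on $G-s-v'$. Without the edge $xv$, this graph is still connected and has a triangle with two vertices in $Y$. So the signings agree on $xv$ by Corollary~\ref{agree}(b). This proves the claim.

Suppose some element of $\mathcal X$ is not good. One of $u,u'$ lies over a different vertex. So some fundamental graph of $G_1$ has removable vertices $x,s\neq m$, with $x$ good and $s$ not. By the claim $G_1-x-s$ is disconnected, and each of its components contains neighbors of both $x$ and $s$. Choose $x,s$ and a component $H$ avoiding $m$ so that $H$ is as small as possible. Choose $t\in V(H)$ so that $H-t$ is empty, or is connected and contains a neighbor of $s$. Then $G_1-t$ and $G_1-x-t$ are connected, so $t$ is good. Hence $G_1-t-s$ is disconnected, and $H-t$ is one of its components. This contradicts the choice of $H$.

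Thus every element of $\mathcal X$ is good. If $G_1$ is a core, the same argument applies with $X$ and $Y$ interchanged. Then $A$ is correct, since every $K_4$ in a fundamental graph avoids a removable vertex. If $G_1$ is bipartite, a $K_4$ has at most one vertex in $X$. It therefore lies in a connected subgraph induced by $Y$ and one vertex of $X$, and so it avoids a removable vertex in $X$. Again $A$ is correct, a contradiction.
\end{proof}

By Lemmas~\ref{basic} and~\ref{sides}, $G$ has twins $y,y'$. Let $G_0=G-y'$ and $Z_0=\cZ_2(G_0)$. Extend a correct signing of $G_0$ to signings $A^+$ and $A^-$ of $G$ by copying the $y$ row and column, and putting $A^{\pm}_{yy'}=\pm1$. By composition both are PU. Up to switching at $y'$, they are the only extensions in which the $y$ and $y'$ rows are proportional outside $\{y,y'\}$. This description is preserved by pivots in $G_0$.

\begin{lemma}\label{twinsquares}
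In every fundamental graph, every square $(ab|yy')$ is positive.
\end{lemma}

\begin{proof}
No split separates $y$ from $y'$. Otherwise Lemma~\ref{sides} gives three mutual twins. They form a set of cut-rank 1, so Lemma~\ref{sides} shows that the remaining vertices are two twins, and $G=K_5$.

We may assume the square is a $K_4$. By Corollary~\ref{forced}, either $ab|yy'$ or $ay|by'$ is positive in every sheltering matroid. In the second case $ay'|by$ is too, because interchanging the twins is an automorphism. But then all three pairings are positive in $M_{A^+}$, which is impossible.
\end{proof}

Call a proper connected minor $J$ of $G$ \emph{rooted} if it contains $y$ and $y'$. After a pivot on $yy'$ if necessary, it is reached by pivots in $G_0$ and deletions. By Lemmas~\ref{unique} and~\ref{twinsquares}, $A^+$ or $A^-$ is correct on $J$. If $J-y'$ is bipartite then they are equivalent on $J$, so both are correct. If $J-y'$ is a core then exactly one is correct, and we call its superscript the \emph{color} of $J$. When one colored minor is a minor of another, they have the same color.

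Let $\mathcal S$ be the set of elements $s$ of $Z_0$, not over $y$, such that $Z_0|s$ is the 2-matroid of a core. Give $s\in\mathcal S$ the color of $Z|s$.

\begin{lemma}\label{colors}
\begin{enumerate}[(a)]
\item If $s,t\in\mathcal S$ lie over distinct vertices and $Z_0|\{s,t\}$ is connected, then they have the same color.
\item Both colors occur in $\mathcal S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Pivot in $G_0$ so that $s,t$ are $\phi$ elements, and suppose $s$ has color $+$. Then $A^+$ is correct on $G-s$ and $G-y'$. By Proposition~\ref{extend}, some correct signing of $G-t$ agrees with $A^+$ except possibly on an edge $sy'$. If this edge exists, let $a$ be a neighbor of $y$ in $G_0-s-t$. The positive square $(as|yy')$ shows that they agree on $sy'$ too.

(b) Otherwise we may assume $A^+$ is correct on every rooted minor. Some fundamental graph contains a $K_4$, say $Q$, on which $A^+$ is not correct. Then $Q$ is not contained in a rooted minor, and in particular it does not contain both twins. Take a shortest path from $\{y,y'\}$ to $Q$, ending at $q\in V(Q)$. This path, the twins and $Q$ must cover $V$. For distinct $u,v\in V(Q)-q$, the graphs $G-u$ and $G-v$ are rooted and $G-u-v$ is a core. By Corollary~\ref{opposite} all three pairings of $Q$ have the right sign, a contradiction.
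\end{proof}

Let $J_8$ be the graph obtained from the 6-cycle $x,s,b,y,d,s'$ by adding a twin $x'$ of $x$ and a twin $y'$ of $y$.

\begin{proposition}\label{eight}
Every critical graph has a fundamental graph isomorphic to $J_8$.
\end{proposition}

\begin{proof}
First, $\mathcal S$ does not lie over a single vertex. To see this, pivot so that $y$ is in a triangle of $G_0$. If $G_0$ has at least five vertices, extend the triangle to a core omitting exactly two of them. Neither is pendant in $G$, so both belong to $\mathcal S$. If $G_0$ has four vertices and $\mathcal S$ lies over one vertex, then by Lemma~\ref{colors}(b) both elements over the fourth vertex belong to $\mathcal S$. That vertex is then neither pendant nor a false twin in $G_0$, so $G=K_5$, a contradiction.

Hence some fundamental graph of $G_0$ has vertices $s,s'\in\mathcal S$ of different colors. By Lemma~\ref{colors}(a), $G_0-s-s'$ is disconnected. Every component contains neighbors of both $s$ and $s'$. Let $R$ be the component containing $y$. If $H+s$ and $H+s'$ were bipartite for every other component $H$, then $R+s$ and $R+s'$ would be cores, and both $s$ and $s'$ would have the color of $R+s+s'+y'$. So we may assume $H+s'$ is a core for some component $H\neq R$. Choose the fundamental graph, $s$, $s'$ and $H$ so that $H$ is as small as possible.

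Pivot in $H$ to obtain a triangle $s'xx'$ in $H+s'$. If $H$ has other vertices, let $t$ be one that is removable in $H$. Then $t\in\mathcal S$ and $G_0-s-t$ is connected, so $t$ has the color of $s$. Hence $G_0-t-s'$ is disconnected and $H-t$ is one of its components, contrary to minimality. Thus $V(H)=\{x,x'\}$.

Say $s$ is adjacent to $x$. Both $G_0-x'-s$ and $G_0-x'-s'$ are connected, so $x'\notin\mathcal S$. That is, $K=G_0-x'$ is bipartite. In particular $s$ and $s'$ are nonadjacent and lie on the same side of $K$. They must also be nonadjacent after the pivot on $xx'$, by the same argument. So $s$ is adjacent to $x'$, and $x,x'$ are twins.

Now let $H'\neq H$ be a component of $G_0-s-s'$. Even after pivots in $H'$, there is no vertex $t\neq y$ of $H'$ such that $H'-t$ is empty, or is connected and contains neighbors of both $s$ and $s'$. Such a $t$ would lie in $\mathcal S$ and have both colors.

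If $H'$ has at most two vertices then $s,s'$ have the same single neighbor in $H'$, and it follows that $y\in V(H')$. Suppose $H'$ has at least three vertices. Let $N$ be its matroid, with the neighbors of $s,s'$ on the side $R^+$, and let $s^+,s'^+$ be the columns of $s,s'$ on that side. For each $t\neq y$ the matroid $N\setminus t$ is disconnected. So $N/t$ is connected, and $t$ is parallel to $s^+$ or $s'^+$ and to no other element of $N$. Hence $y\in V(H')$ and $N=U_{2,3}$.

Thus $H$ and $R$ are the only components. As $s,s'$ are not false twins, $R$ has three vertices. After pivoting in $R$, it is a path $b,y,d$ in which $b$ is the only neighbor of $s$ and $d$ is the only neighbor of $s'$.
\end{proof}

\section{Completing the proof of Theorem~\ref{main2}}\label{sec:complete}

The implication $1\Rightarrow2$ was recalled in Section~\ref{sec:shelter}. Condition 2 implies conditions 3 and 4, by using the field $\mathbb R$. Lemma~\ref{dual} shows that 3 and 4 are equivalent.

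To prove $3\Rightarrow1$, let $G$ be a smallest counterexample, and let $M$ be a sheltering matroid with no $F_7$ minor. PU signings can be combined over components and composed along splits, so $G$ is prime. By Corollary~\ref{prime}, $M$ is admissible. Since $G$ is not signable, it has a critical minor $J$, which we may take to be $J_8$. Proposition~\ref{eight} also shows that a minor of $G$ is signable if it has at most seven vertices, or if it has eight vertices and does not have two disjoint pairs of twins.

Apply Lemma~\ref{break} to the twins $x,x'$ of $J$. Replacing $J$ by its copy, we obtain a minor $J+z$ in which $z$ is adjacent to $x$ but not $x'$, and the set of other neighbors of $z$ is neither $\emptyset$ nor $\{s,s'\}$. Let $K$ be the 6-cycle $J-x'-y'$.

Pivoting on $xx'$ and then interchanging the names $x,x'$ toggles $zs$ and $zs'$, and changes nothing else in $J+z$. So we may assume $z$ is adjacent to $s$ or $s'$, and then $K+z$ is a core. We may also assume $z$ has no twin in $K+y'+z$. Indeed, such a twin cannot be $x$, so by symmetry it is $s$. The neighbors of $z$ are then $x,s,b$, and toggling changes them to $x,s',b$.

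Neither $K+x'+z$ nor $K+y'+z$ has two disjoint pairs of twins, so both are signable. Choose correct signings that agree on $K+z$. As $x',y'$ are nonadjacent, they define a signing $A$ of $J+z$. It is correct on $J-y'$, and the square $(bd|yy')$ is positive. So up to switching at $y'$, its restriction to $J$ is one of the two signings $A^\pm$ of Section~\ref{sec:critical}, say $A^+$.

The matroid of $K$ is $M(K_4)$, whose single-element deletions and contractions are all connected. So the set $\mathcal S$ for $J$ consists of the eight elements over $s,s',b,d$. Given $t\in\mathcal S$, pivot in $K$ so that $t$ is a $\phi$ element. The graph $K-t+z$ is a core unless $t$ is the only neighbor of $z$ on its side of $K$. As $M(K_4)$ is simple and cosimple, this exception occurs for at most two elements $t$, one for each side.

For every other $t$, apply Proposition~\ref{extend} to the eight-vertex graph $J-t+z$, with $(u,v,w)=(x',y',z)$. It gives a correct signing of $J-t$ that agrees with $A^+$ except possibly on an edge $x'y'$. As in the proof of Lemma~\ref{colors}(a), they agree on that edge too. So at most two elements of $\mathcal S$ have color $-$.

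On the other hand, each $t\in\mathcal S$ shares its color with three other elements. By Lemma~\ref{triangle}, $J-y'$ has a fundamental graph in which $t$ is a $\phi$ element and $y$ lies in a triangle. This triangle contains $x$ and $x'$, because deleting either one leaves a bipartite graph. The $\phi$ elements of the four remaining vertices therefore all have the color of the rooted minor on $\{x,x',y,y'\}$.

Hence no element has color $-$. This contradicts Lemma~\ref{colors}(b), and Theorem~\ref{main2} is proved.\qed

\section{Characterizations of regular multimatroids}\label{sec:multi}

A \emph{$q$-matroid}~\cite{B2,B3} has a ground set partitioned into \emph{skew classes} of size $q$, and a rank function on subtransversals that makes each transversal a matroid. It is required that if a subtransversal $S$ misses exactly one skew class, then at most one element of that class is spanned by $S$. The $q$-matroid is \emph{tight} if there is always exactly one. Sheltering, representability and regularity are defined as in the introduction, and \emph{binary} means representable over $GF(2)$.

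\subsection{Main result}

\begin{theorem}\label{multi}
Let $Z$ be a tight binary $q$-matroid, where $q\in\{2,3\}$. The following are equivalent.
\begin{enumerate}
\item $Z$ is regular.
\item $Z$ is sheltered by an orientable matroid.
\item $Z$ is sheltered by a matroid representable over a division ring of characteristic $\neq2$.
\item $Z$ is sheltered by a matroid algebraic over a field of characteristic $\neq2$.
\item $Z$ is sheltered by a matroid with no $F_7$ minor.
\item $Z$ is sheltered by a matroid with no $F_7^*$ minor.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\cite{BT1}, $Z$ is isomorphic to $\cZ_q(G)$ for a simple graph $G$. So conditions 1, 5 and 6 are equivalent by Theorems~\ref{old}, \ref{main3} and~\ref{main2}. A matroid representable over $\mathbb R$ has the properties in conditions 2, 3 and 4. Each of these properties is closed under minors, and $F_7$ has none of them~\cite{BL,Li,O}. Hence each implies condition 5.
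\end{proof}

Brijder and Traldi~\cite{BT} show that a binary matroid $N$ is planar if and only if its tight binary 3-matroid $\cZ_3(N)$ is regular. So each condition of Theorem~\ref{multi}, applied to $\cZ_3(N)$, also characterizes planarity.

\subsection{An example}

Theorem~\ref{multi} does not extend to the next value of $q$.

\begin{proposition}
There is a tight binary 4-matroid that is sheltered by a matroid with no $F_7$ or $F_7^*$ minor, but is not representable over $GF(3)$.
\end{proposition}

\begin{proof}
Let $\Gamma=GF(2)^2=\{0,\alpha,\beta,\gamma\}$. Take four skew classes $\{x_i^g\mid g\in\Gamma\}$, $1\leq i\leq4$, and let the circuits of $Z$ be the transversals whose superscripts sum to $0$. This is a tight 4-matroid. If $b_1,\dots,b_4$ are binary vectors that form a circuit, then $x_i^g\mapsto(b_i,g)$ is a binary representation.

Two circuits share at most two elements, so they are the circuit-hyperplanes of a sparse paving matroid of rank 4, which shelters $Z$. In an $F_7$ or $F_7^*$ minor, any two of the seven elements would lie in a nonspanning circuit, and hence in different skew classes. There are only four classes, so there is no such minor.

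Suppose the $x_i^g$ are vectors representing $Z$ over $GF(3)$. Scale the vectors $e_i=x_i^0$ so that $e_1+e_2+e_3+e_4=0$, and let $W$ be their 3-dimensional span. For $g\neq0$ the four vectors $x_i^g$ are nonzero and proportional modulo $W$. The circuit $\{x_1^\alpha,x_2^\beta,x_3^\gamma,e_4\}$ shows that, after scaling, we may write
\[
x_i^g=f_g+\sum_{j\neq i}a^g_{ij}e_j\qquad\text{with}\qquad f_\alpha+f_\beta+f_\gamma=0.
\]
If the representation has rank 4, contract $e_4$. The 16 circuits containing $e_4$ then span 16 distinct lines in the projective plane over $GF(3)$, which has only 13 lines. So $f_\alpha$ and $f_\beta$ are independent modulo $W$.

Let $\{i,j,k,l\}=\{1,2,3,4\}$. Then $x_i^g-x_j^g$ is a combination of $e_k$ and $e_l$ with nonzero coefficients. This gives $a^g_{ij}=-a^g_{ji}$, and shows that the alternating function
\[
d_{ijk}=a^\gamma_{ij}+a^\gamma_{jk}+a^\gamma_{ki}
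\]
is nonzero. Also $x_i^\alpha+x_j^\beta+x_k^\gamma$ is a multiple of $e_l$. Equating its coefficients at $e_i$ and $e_j$ gives $d_{ijk}=a^\alpha_{ij}+a^\beta_{ij}+a^\gamma_{ij}$, which does not depend on $k$. Therefore
\[
d_{123}=d_{124}=d_{241}=d_{243}=d_{324}=d_{321}=-d_{123},
\]
a contradiction.
\end{proof}

\end{document}
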